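\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\tE}{\widetilde E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\Pinv}{\mathcal P^{\rm inv}}
\newcommand{\Ique}{I^{\rm que}}
\newcommand{\oW}{\overline W}
\newcommand{\ind}{{\sf 1}}
\newcommand{\dd}{\mathrm d}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}

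\begin{document}

\title[Words drawn from an ergodic letter sequence]
{Quenched large deviation principle for words drawn from an arbitrary ergodic letter sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A renewal process with an algebraic tail cuts a stationary sequence of letters into words. The \emph{quenched} LDP (large deviation principle) for the empirical process of these words was proved by Birkner, Greven and den Hollander for i.i.d.\ letters, and by den Hollander and Poisat for letters with summable variation.

We show that no mixing condition is needed. Under a mild regularity condition on the renewal law, the quenched LDP holds for \emph{every} stationary ergodic letter sequence and every tail exponent $\alpha\in[1,\infty)$. The rate function is a conditional relative entropy of the word lengths, plus $\alpha$ times a cost for reaching the observed letters. This cost does not depend on the renewal law. It is a specific relative entropy under a weak decoupling condition, in particular when the variations merely tend to zero, but it can be strictly smaller, as happens for random walk in random scenery. Two counterexamples show that the regularity condition cannot be dropped.
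\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

\subsection{Notation}

We mostly keep the notation of \cite{dHP}. The letters take values in a Polish space $E$, and the words in the disjoint union $\tE=\bigcup_{m\in\N}E^m$. The shifts on $E^\Z$ and $\tE^\Z$ are $\theta$ and $\widetilde\theta$, and $\Pinv(\cdot)$ is the set of shift-invariant laws, with the weak topology.

Throughout the paper the letter sequence $X=(X_k)_{k\in\Z}$ has a \emph{shift-invariant and ergodic} law $\nu$. The word lengths $\tau=(\tau_i)_{i\in\Z}$ are i.i.d.\ with law $\rho$ on $\N$, independent of $X$. The cut points and the words are
\begin{equation}
T_0=0,\qquad T_i=T_{i-1}+\tau_i,\qquad \cT=\{T_i\colon i\in\Z\},\qquad Y_i=X_{(T_{i-1},T_i]}.
\end{equation}
We write $\P$ for the joint law and $\P_X=\P(\cdot\mid X)$ for the quenched law. The object of study is the empirical process
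\begin{equation}
R_n=\frac1n\sum_{i=0}^{n-1}\delta_{\widetilde\theta^i(Y_1,\dots,Y_n)^{\rm per}}\in\Pinv(\tE^\Z),
\end{equation}
where ``per'' stands for periodic extension.

A word sequence $Y$ carries the same information as its concatenation $X=\kappa(Y)$ together with its lengths $\tau$. Thus $X$, $\tau$ and $\cT$ are defined under every $Q\in\Pinv(\tE^\Z)$. If $m_Q=\E_Q[\tau_1]<\infty$, then
\begin{equation}
\widehat Q(\cdot)=\frac1{m_Q}\E_Q\Big[\sum_{k=0}^{\tau_1-1}\ind_{\{(\theta^kX,\cT-k)\in\,\cdot\,\}}\Big]
\end{equation}
is a shift-invariant law for $(X,\cT)$, and $Q=\widehat Q(\cdot\mid 0\in\cT)$. Every shift-invariant law for $(X,\cT)$ with $\cT\neq\emptyset$ a.s.\ arises in this way. Let $\Psi_Q$ be the law of $X$ under $\widehat Q$. The stationary ways of cutting a $\nu$-distributed sequence form the convex set
\begin{equation}
\cR_\nu=\{Q\in\Pinv(\tE^\Z)\colon m_Q<\infty,\ \Psi_Q=\nu\}.
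\end{equation}
Relative entropy is denoted by $h(\cdot\mid\cdot)$ and specific relative entropy by $H(\cdot\mid\cdot)$. We write $Q(\Phi)$ for $\int\Phi\,\dd Q$.

\subsection{Large deviation principles}

For i.i.d.\ letters, the quenched LDP is due to Birkner~\cite{B08} when $\rho$ has an exponentially bounded tail. It is due to Birkner, Greven and den Hollander~\cite{BGdH,BGdHc} when $\rho$ has infinite support and
\begin{equation}\label{rhocond}
\lim_{m\to\infty,\ \rho(m)>0}\frac{\log\rho(m)}{\log m}=-\alpha,\qquad\alpha\in[1,\infty).
\end{equation}
In the second case the rate function on $\{m_Q<\infty\}$ is
\begin{equation}\label{old}
H(Q\mid\P)+(\alpha-1)\,m_QH(\Psi_Q\mid\nu).
\end{equation}
Den Hollander and Poisat~\cite{dHP} obtained the same formula under \emph{summable variation}, i.e., $\sum_{k\ge0}\phi(k)<\infty$. For finite $E$, $\phi(k)$ is the largest change in $\log\nu(X_1=a\mid X_{(-\infty,0]})$ that can be caused by altering the past outside $(-k,0]$.

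Our purpose is to remove all mixing assumptions. Put $G_\lambda(m)=\sum_{k\ge0}e^{-\lambda k}\P(T_k=m)$. We say that $\rho$ satisfies \emph{condition} (T) when one of the following holds as $m\to\infty$:
\begin{itemize}
\item $\alpha\in(1,\infty)$, $\rho(m)\le m^{-\alpha+o(1)}$, and $G_\lambda(m)\ge m^{-\alpha+o(1)}$ for every $\lambda>0$;
\item $\alpha=1$, and $\rho$ is regularly varying with index $-1$.
\end{itemize}
The first case covers every $\rho$ with $\rho(m)=m^{-\alpha+o(1)}$. More generally, it covers \eqref{rhocond} whenever the support is aperiodic and has bounded gaps.

The rate function has two ingredients. The first is the relative entropy of the word lengths given all the letters,
\begin{equation}\label{Hrho}
H_\rho(Q)=\E_Q\Big[h\Big(Q\big(\tau_1\in\cdot\mid X,\tau_{(-\infty,0]}\big)\,\Big|\,\rho\Big)\Big].
\end{equation}
The second is the \emph{access cost} of a letter law $\Psi\in\Pinv(E^\Z)$,
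\begin{equation}\label{Jdef}
J(\Psi\mid\nu)=\sup_{\cO\ni\Psi}\ \inf\big\{\E_Q[\log\tau_1]\colon Q\in\cR_\nu,\ Q\circ\kappa^{-1}\in\cO\big\},
\end{equation}
where $\cO$ runs through the neighbourhoods of $\Psi$ in the set of all laws on $E^\Z$. This is the least mean logarithmic jump length with which one can travel along $X$ while seeing letters with statistics $\Psi$. It does not involve $\rho$.

\begin{theorem}[{\bf Quenched LDP}]\label{T1}
Let $E$ be compact (e.g.\ finite), let $\nu$ be any shift-invariant ergodic law, and let $\rho$ satisfy {\rm(T)}. For $\nu$-a.a.\ $X$, the laws $\P_X(R_n\in\cdot\,)$ satisfy the LDP on $\Pinv(\tE^\Z)$ with rate $n$ and with the deterministic rate function
\begin{equation}\label{Idef}
\Ique(Q)=\sup_{\cO\ni Q}\ \inf_{Q'\in\cO\cap\cR_\nu}H_\rho(Q').
\end{equation}
This function is convex and has compact level sets.
\end{theorem}

\begin{theorem}[{\bf Rate function}]\label{T2}
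Under the same assumptions, for all $Q$ with $m_Q<\infty$,
\begin{equation}\label{new}
\Ique(Q)=H_\rho(Q)+\alpha\,m_Q\,J(\Psi_Q\mid\nu).
\end{equation}
On $\{m_Q=\infty\}$, $\Ique$ is the lower semi-continuous extension of \eqref{new}.
\end{theorem}

To compare \eqref{new} with \eqref{old}, we say that $\nu$ satisfies \emph{upper decoupling} (UD) when for every $t\in(0,1)$ there are non-negative integers $g_M,c_M=o(M)$ such that
\begin{equation}\label{UD}
\E_\nu\Big[\prod_{i=1}^ku(X_{(a_i,a_i+M]})^t\Big]\le\Big(e^{c_M}\E_\nu[u(X_{(0,M]})]\Big)^{tk}
\end{equation}
for all $M,k\in\N$, all bounded measurable $u\ge0$ on $E^M$, and all $a_1,\dots,a_k$ with $a_{i+1}-a_i\ge M+g_M$. Write $\Psi_M$ and $\nu_M$ for the marginals on $M$ consecutive letters.

\begin{theorem}[{\bf Access cost}]\label{T3}
Let $\Psi\in\Pinv(E^\Z)$.
\begin{enumerate}
\item[(a)] Always $J(\Psi\mid\nu)\le\liminf_{M\to\infty}M^{-1}h(\Psi_M\mid\nu_M)$.
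\item[(b)] Under {\rm(UD)}, $H(\Psi\mid\nu)=\lim_{M\to\infty}M^{-1}h(\Psi_M\mid\nu_M)$ exists and equals $J(\Psi\mid\nu)$.
\item[(c)] If $E$ is finite, $\phi(0)<\infty$ and $\lim_{k\to\infty}\phi(k)=0$, then \eqref{new} equals \eqref{old}.
\item[(d)] For simple random walk in a fair binary random scenery on $\Z^d$, $d\ge1$, there is a $\Psi$ with $J(\Psi\mid\nu)=\log(2d)$ and $H(\Psi\mid\nu)=\log(4d)$. For this letter sequence, \eqref{old} is not the rate function when $\rho(1)>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\bf Annealed LDP for $\alpha=1$}]\label{T4}
If $\alpha=1$ in Theorem~\ref{T1}, then the laws $\P(R_n\in\cdot\,)$ satisfy the LDP with the same rate function $\Ique$.
\end{theorem}

\begin{theorem}\label{T5}
Let $E$ be Polish. Theorems~\ref{T2} and \ref{T3} remain true, and the LDPs in Theorems~\ref{T1} and \ref{T4} hold in the weak sense (upper bound for compact sets). Under {\rm(UD)} they hold in full, and $\Ique$ has compact level sets.
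\end{theorem}

Condition (T) asks more than \eqref{rhocond}: the support must not be too sparse, and at $\alpha=1$ the tail must be regular. For general ergodic letters, neither requirement can be dropped.

\begin{theorem}[{\bf Counterexamples}]\label{T6}
In each of the following two cases there are a law $\rho$ and an ergodic $\nu$ on $\{0,1\}^\Z$ such that, for $\nu$-a.a.\ $X$, the laws $\P_X(R_n\in\cdot\,)$ satisfy no LDP with rate $n$:
\begin{enumerate}
\item[(a)] $\rho(1)>0$, and \eqref{rhocond} holds with any prescribed $\alpha>1$;
\item[(b)] $\rho(m)>0$ for all $m\in\N$, and \eqref{rhocond} holds with $\alpha=1$.
\end{enumerate}
\end{theorem}

\noindent
{\bf Remark:} Section 2.3 of \cite{dHP} lists two classes of processes without summable variation: renewal sequences with polynomial gaps, and random walk in random scenery. Theorem~\ref{T1} covers both. It also applies to non-ergodic stationary letters, with the rate function of the ergodic component of $X$.

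\medskip\noindent
{\bf Remark:} For random walks with \emph{bounded} steps in an ergodic environment, quenched LDPs with a rate function of the form \eqref{Idef} were proved by Rassoul-Agha and Sepp\"al\"ainen~\cite{RS} and by Rassoul-Agha, Sepp\"al\"ainen and Yilmaz~\cite{RSY}. Den Hollander and Zamparo~\cite{dHZ} treat unbounded steps in an ergodic environment, but at a fixed number of \emph{letters}, where subadditivity applies. Here the number of \emph{words} is fixed. At a cost of order $n$ the renewal process can search a distance exponential in $n$, and ergodicity gives no quantitative control of what it finds there. Our main new tool, Proposition~\ref{core}, deals with this. It is related to the summability of pinning partition functions in the delocalized phase, which Mourrat~\cite{M} deduced from \cite{BGdH} for i.i.d.\ disorder.

\subsection{Outline}

Section~\ref{S2} gives dual descriptions of $\Ique$ and $J$ and some estimates on partition functions. Section~\ref{S3} proves the main estimate. Theorems~\ref{T1}, \ref{T2} and \ref{T4} are proved in Section~\ref{S4}, and Theorems~\ref{T3}, \ref{T5} and \ref{T6} in Sections~\ref{S5}, \ref{S6} and \ref{S7}. In Sections~\ref{S2}--\ref{S6} we assume (T), and $E$ is Polish unless stated otherwise. Constants $C,c\in(0,\infty)$ may change from line to line.

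\section{Basic facts, tame functions and partition functions}\label{S2}

A \emph{test function} on $E^\Z$ or $\tE^\Z$ is a bounded continuous function of finitely many coordinates, and $\|\cdot\|$ is the supremum norm. Test functions generate the weak topology. For a test function $\Phi$ on $\tE^\Z$ we have $nR_n(\Phi)=\sum_{i=0}^{n-1}\Phi(\widetilde\theta^iY)+O(1)$, uniformly in $Y$.

\subsection{Tame functions}

For $A=\{a_1<\dots<a_k\}\subset\Z$ put $\ell(A)=\sum_{i<k}\log(a_{i+1}-a_i)$. Call $A$ $M$-separated when all its gaps are at least $M$. For a real sequence $v$ and a finite interval $B$, let
\begin{equation}
\Gamma^M(B)=\max\Big\{\sum_{a\in A}v_a-\ell(A)\colon \emptyset\ne A\subset B,\ A\text{ is $M$-separated}\Big\},\qquad\Gamma=\Gamma^1.
\end{equation}

\begin{definition}
A bounded stationary sequence $(v_a)_{a\in\Z}$, not necessarily ergodic, is \emph{$M$-tame} when $\limsup_{n\to\infty}n^{-1}\Gamma^M([0,n))\le0$ a.s. It is \emph{tame} when it is $1$-tame. A test function $f$ on $E^\Z$ is $M$-tame when $v_a=f(\theta^aX)$ is $M$-tame under $\nu$.
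\end{definition}

The next lemma is a form of the rare-stretch argument used for pinning models (see Giacomin and Toninelli~\cite{GT}). It needs no independence.

\begin{lemma}\label{rare}
If $v$ is tame, then the event $\{\Gamma([0,n))\ge t\}$ has probability at most $ne^{-t}$, for all $n\in\N$ and all real $t$.
\end{lemma}

\begin{proof}
Call the block $[in,(i+1)n)$ good when $\Gamma\ge t$ on it. By Birkhoff's theorem the good blocks have a random frequency $\pi$, whose mean is the probability in question. Suppose that $k\ge1$ of the first $L$ blocks are good, and take the union of maximizing sets in these blocks. Jensen's inequality, applied to the connecting gaps, gives
\[
\Gamma([0,Ln))\ge kt-k\log(Ln/k).
\]
Letting $L\to\infty$, we get $t\le\log(n/\pi)$ a.s.\ on $\{\pi>0\}$. Hence $\pi\le ne^{-t}$ a.s.
\end{proof}

\begin{lemma}\label{tame}
Let $f,F$ be test functions on $E^\Z$.
\begin{enumerate}
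\item[(a)] $f$ is tame if and only if $\E_Q[f(X)]\le\E_Q[\log\tau_1]$ for all $Q\in\cR_\nu$.
\item[(b)] If $f$ is tame, then $S_Mf=\sum_{k=0}^{M-1}f\circ\theta^k$ is $M$-tame.
\item[(c)] If $F$ is $M$-tame, then the function $(F-\log M)/M$ is tame. Moreover, the sequence $v_i=F(\theta^{s+iM}X)-\log M$ is tame for every $s\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f$ be tame and $Q\in\cR_\nu$. The law of $X$ under $Q$ is at most $m_Q\nu$, and $T_k/k$ has a finite limit. So the inequality follows from Birkhoff's theorem by taking $A=\{T_0,\dots,T_{k-1}\}$.

Conversely, divide $\Z$ into intervals of length $n$ with an independent uniform offset. Let $\cT$ be the union of maximizing sets of these intervals, chosen by a fixed rule. Then $(X,\cT)$ is stationary and defines a $Q\in\cR_\nu$. The connecting gaps are at most $2n$, so the assumed inequality gives $\E_\nu\Gamma([0,n))\le\log(2n)$. Now $\Gamma\ge-\|f\|$, and $\Gamma^+$ is subadditive on adjacent intervals. By Kingman's theorem, $n^{-1}\Gamma^+([0,n))\to0$ a.s.

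(b) If $A$ is $M$-separated, then $\ell(A+[0,M))\le\ell(A)$.

(c) Split $A=\{a_1<a_2<\cdots\}$ into $M$ sets $A_s$ according to the index modulo $M$. These sets are $M$-separated. A sum of $M$ gaps is at most $M$ times their product, so $\sum_s\ell(A_s)\le M\ell(A)+|A|\log M$. This gives the first claim. The second follows from $\ell(s+MA)\le\ell(A)+|A|\log M$.
\end{proof}

\subsection{Duality}

Call a test function $\Phi$ on $\tE^\Z$ \emph{subcritical} when $Q(\Phi)\le H_\rho(Q)$ for all $Q\in\cR_\nu$. Let $\Ique$ be defined by \eqref{Idef}.

\begin{lemma}\label{dual}
For all $Q\in\Pinv(\tE^\Z)$ and $\Psi\in\Pinv(E^\Z)$,
\[
\Ique(Q)=\sup\{Q(\Phi)\colon\Phi\text{ subcritical}\},\qquad
J(\Psi\mid\nu)=\sup\{\Psi(f)\colon f\text{ tame}\}.
\]
\end{lemma}

\begin{proof}
Let $Q^{(i)}$ be the law of $(X,\tau_{(-\infty,i]})$ under $Q$. Then
\begin{equation}\label{Hjoint}
H_\rho(Q)=h\big(Q^{(1)}\mid Q^{(0)}\otimes\rho\big),
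\end{equation}
so $H_\rho$ is convex. Give the finite signed measures the topology generated by the test functions. The function equal to $H_\rho$ on $\cR_\nu$ and to $\infty$ elsewhere is convex and non-negative. Its lower semi-continuous envelope is therefore the supremum of its continuous affine minorants. On probability measures an additive constant can be absorbed in the test function, which gives the first identity. The second follows in the same way from Lemma~\ref{tame}(a), using the convex function $\mu\mapsto\inf\{\E_Q[\log\tau_1]\colon Q\in\cR_\nu,\ Q\circ\kappa^{-1}=\mu\}$.
\end{proof}

\subsection{Green functions}\label{S2.3}

Given $\gamma\in(0,\alpha)$, we fix $\beta\in(\gamma,\alpha)\setminus\{1\}$ and a positive, non-increasing, regularly varying sequence $K$ such that
\begin{equation}\label{Kcond}
\rho\le CK,\qquad\sum_{j\ge0}2^{j(\beta\vee1)}K(2^j)<\infty.
\end{equation}
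For $\alpha>1$ take $K(m)=m^{-\alpha'}$ with $\beta\vee1<\alpha'<\alpha$. For $\alpha=1$ take $K(m)=\sup_{k\ge m}\rho(k)\sim\rho(m)$. Note that $K$ is summable. For the standard facts on regular variation used below, see \cite[Section 1.5]{BGT}.

\begin{lemma}\label{green}
Let $\P'$ be a law for $(\tau_i)_{i\ge1}$ with $\P'(\tau_{i+1}=m\mid\tau_1,\dots,\tau_i)\le C_0K(m)$ for all $i,m$. For every $\lambda>0$ there is a $C=C(C_0,K,\lambda)$ such that
\[
\sum_ke^{-\lambda k}\,\P'(T_k=m)\le CK(m),\qquad m\in\N.
\]
\end{lemma}

\begin{proof}
Put $u(m)=1\wedge DK(m)$ for $m\ge1$, $u(0)=1$, and $u(m)=0$ for $m<0$. We claim that, for $D$ large,
\[
\sum_jp(j)u(m-j)\le e^\lambda u(m)
\]
for all $m\ge1$ and all probability laws $p\le C_0K$ on $\N$. Only the case $DK(m)<1$ needs proof, and in this case $m$ is large when $D$ is. Splitting the sum at $j=b$ and $j=m-b$, we bound it by
\[
DK(m-b)+2C_0DK(\lfloor m/2\rfloor)\sum_{j>b}K(j)+(b+1)C_0K(m-b).
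\]
This is at most $e^\lambda DK(m)$ when first $b$ and then $D$ are taken large. Hence $e^{-\lambda k}u(m-T_k)$, stopped when $T_k\ge m$, is a supermartingale. The lemma follows with $C=D$.
\end{proof}

\subsection{Partition functions}

Let $\Phi$ be a test function on $\tE^\Z$. Shifting $\Phi$ does not change $Q(\Phi)$ for invariant $Q$, so we assume that it depends on $Y_1,\dots,Y_r$ only. A \emph{cutting} $\omega$ of $(a,b]$ is a sequence $a=t_0<\dots<t_k=b$. With $y_i=X_{(t_{i-1},t_i]}$, define its weight and the partition function by
\begin{equation}
w_\Phi(\omega)=\prod_{i=1}^k\rho(t_i-t_{i-1})\,\exp\Big[\sum_{i=0}^{k-r}\Phi(y_{i+1},\dots,y_{i+r})\Big],
\qquad W_\Phi(a,b)=\sum_\omega w_\Phi(\omega).
\end{equation}
In particular, $W_\Phi(a,a)=1$. When two cuttings are joined, their weights multiply up to a factor between $e^{-r\|\Phi\|}$ and $e^{r\|\Phi\|}$.

Fix $m_0\ge2$ such that $G_1(m)>0$ for all $m\ge m_0$. By (T), for every $\alpha_+>\alpha$,
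\begin{equation}\label{Wlow}
W_\Phi(a,a+m)\ge G_{\|\Phi\|+1}(m)\ge c\,m^{-\alpha_+},\qquad m\ge m_0.
\end{equation}
For $M\ge m_0$ put $\oW_M(X)=\max_{m_0\le a\le b\le M}W_\Phi(a,b)\ge1$. A cutting that starts in $[0,m_0)$ has at most $m_0$ words before it reaches $[m_0,\infty)$ or ends. Splitting it there, we get
\begin{equation}\label{Wup}
W_\Phi(a,b)\le C\,\oW_M,\qquad0\le a\le b\le M,
\end{equation}
with $C$ independent of $M$.

\begin{lemma}\label{sub}
Let $\Phi$ be subcritical.
\begin{enumerate}
\item[(a)] $\lim_{m\to\infty}m^{-1}\log W_\Phi(0,m)=0$ $\nu$-a.s.
\item[(b)] For every $\alpha_+>\alpha$ there is a $C$ such that, for all $M\ge m_0$, the test function $F_M=\alpha_+^{-1}\log\oW_M-C$ is $M$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Divide $\Z$ into intervals of length $M\ge m_0$ with an independent uniform offset. Given $X$ and the offset, cut the intervals independently, with probabilities proportional to $w_\Phi$. This defines a $Q\in\cR_\nu$, with on average $M/m_Q$ words per interval. Let $U$ be the mean of the sum of the $\Phi$-terms in the weight of one interval.

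By convexity, conditioning also on the offset in \eqref{Hrho} can only increase the relative entropy. The chain rule therefore gives $(M/m_Q)H_\rho(Q)\le U-\E_\nu\log W_\Phi(0,M)$. On the other hand, $(M/m_Q)Q(\Phi)\ge U-r\|\Phi\|$. Subcriticality yields
\[
\E_\nu\log W_\Phi(0,M)\le r\|\Phi\|.
\]
Since $\log W_\Phi-r\|\Phi\|$ is superadditive, Kingman's theorem shows that the limit in (a) exists along the multiples of $m_0$ and has mean at most $0$. It is non-negative by \eqref{Wlow}, so it vanishes a.s. The remaining $m$ are handled by appending between $m_0$ and $2m_0$ letters and using \eqref{Wlow}.

(b) Let $A\subset[0,n)$ be $M$-separated. For each $a\in A$ take an interval in $[a+m_0,a+M]$ that realizes $\oW_M(\theta^aX)$. The distance between two consecutive such intervals is at least $m_0$, and at most twice the corresponding gap of $A$. Bridging with \eqref{Wlow}, we get
\[
\log W_\Phi(0,n+M+m_0)\ge\sum_{a\in A}\big[\log\oW_M(\theta^aX)-C\big]-\alpha_+\ell(A)-O(\log n),
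\]
uniformly in $A$. Now apply (a).
\end{proof}

\section{The main estimate}\label{S3}

Tameness says that no \emph{single} set of sites collects a reward of linear size. We need to bound the \emph{sum} over all sets of sites, at all distances. For i.i.d.\ letters this is done with fractional moments \cite[Lemma 2.1]{BGdH}, a method that relies on decoupling. We use a deterministic inequality instead.

\begin{proposition}\label{core}
Let $\gamma\in(0,\alpha)$, and let $\beta,K$ be as in Section~\ref{S2.3}. There is a $c_*\in(0,1)$, depending on $\beta$ and $K$ only, such that for every tame sequence $v$,
\begin{equation}
\Sigma(v)=\sum_{k\ge0}\ \sum_{0=a_0<a_1<\dots<a_k}\ \prod_{i=1}^kc_*\,e^{\gamma v_{a_i}}K(a_i-a_{i-1})<\infty\qquad\text{a.s.}
\end{equation}
\end{proposition}

The proof compares two recursions on a binary tree. One is that of a hierarchical pinning model (see Derrida, Hakim and Vannimenus~\cite{DHV}). The other is its max-plus counterpart, known from Derrida and Retaux~\cite{DR}.

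\begin{proof}
The proof has three steps.

\medskip\noindent
{\bf 1. Random dyadic partitions.} Let $\Pi_0$ be the partition of $\Z$ into points. Obtain $\Pi_{j+1}$ from $\Pi_j$ by pairing neighbouring cells, where a fair coin chooses between the two pairings. The cells of $\Pi_j$ have length $2^j$ and are said to have level $j$. For $a<b$, let $j(a,b)$ be the highest level at which $a$ and $b$ lie in different cells. Put $K_j=K(2^j)$.

The probability that $j(a,b)\ge j$ is at most $(b-a)2^{-j}$. Since $K$ is non-increasing and $K(m)\le CK(2m)$, it follows that $\E_\Pi\log K_{j(a,b)}\ge\log K(b-a)-\log C_1$ for some $C_1\ge1$. By Jensen's inequality,
\[
\prod_{i=1}^kK(a_i-a_{i-1})\le C_1^k\,\E_\Pi\prod_{i=1}^kK_{j(a_{i-1},a_i)}.
\]
Hence $\Sigma(v)\le\E_\Pi\Sigma_\Pi$, where $\Sigma_\Pi$ is defined like $\Sigma(v)$, with $c'=C_1c_*$ in place of $c_*$ and $K_{j(a,b)}$ in place of $K(b-a)$. We will bound $\Sigma_\Pi$ uniformly in $\Pi$.

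\medskip\noindent
{\bf 2. Comparison of the recursions.} For a cell $B$ of level $j$, let
\[
z(B)=\sum_{k\ge1}\ \sum_{\substack{a_1<\dots<a_k\\ \text{in }B}}\ \prod_{i=1}^kc'e^{\gamma v_{a_i}}\prod_{i=2}^kK_{j(a_{i-1},a_i)},
\qquad\mu(B)=\big(\gamma\Gamma(B)-\beta\log2^{j+1}\big)^+.
\]
If $B$ has level $j+1$ and halves $B',B''$, then
\begin{equation}\label{rec}
z(B)=z(B')+z(B'')+K_jz(B')z(B''),\qquad\mu(B')+\mu(B'')\le\mu(B)+\beta\log2.
\end{equation}
The identity is immediate. If at most one of $\mu(B'),\mu(B'')$ is positive, then the inequality follows from the monotonicity of $\Gamma$. If both are positive, then it follows from $\Gamma(B)\ge\Gamma(B')+\Gamma(B'')-\log2^{j+1}$ and $\gamma<\beta$.

Define $\xi_0=2^\beta c'$, $\zeta_0=0$, and
\[
\epsilon_j=K_j(\xi_j+\zeta_j),\qquad\xi_{j+1}=2^\beta\xi_j(1+\epsilon_j),\qquad\zeta_{j+1}=(\xi_j+2\zeta_j)(1+\epsilon_j).
\]
We claim that
\begin{equation}\label{ansatz}
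z(B)\le\xi_je^{\mu(B)}+\zeta_j\qquad\text{for all cells $B$ of level $j$.}
\end{equation}
This is clear for $j=0$. For the induction step, put $x=e^{\mu(B')}$ and $y=e^{\mu(B'')}$. Since $x,y\ge1$, we have $x+y\le1+xy$, and so
\begin{align*}
z(B)&\le\xi_j(x+y)+2\zeta_j+K_j(\xi_jx+\zeta_j)(\xi_jy+\zeta_j)\\
&\le\xi_j(1+\epsilon_j)\,xy+\xi_j+2\zeta_j+\epsilon_j\zeta_j.
\end{align*}
By \eqref{rec}, $xy\le2^\beta e^{\mu(B)}$, which proves \eqref{ansatz}.

Because $\beta\ne1$, the recursion for $\xi_j,\zeta_j$ gives
\[
\epsilon_j\le C_\beta\,c'\,2^{j(\beta\vee1)}K_j\prod_{i<j}(1+\epsilon_i).
\]
By \eqref{Kcond} we can choose $c_*$ so small that $eC_\beta c'\sum_j2^{j(\beta\vee1)}K_j\le1$. Induction on the partial sums then gives $\sum_j\epsilon_j\le1$.

\medskip\noindent
{\bf 3. Conclusion.} Let $D_j$ be the cell of level $j$ that is paired with the cell containing $0$. Those $D_j$ that lie to the right of $0$ form a partition of $\N$, and they satisfy $D_j\subset[0,2^{j+1})$. Moreover, $j(a,b)=j$ when $b\in D_j$ and $a\ge0$ lies to the left of $D_j$. Therefore
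\[
\Sigma_\Pi=\prod_{j\colon D_j\subset\N}\big(1+K_jz(D_j)\big)
\le\prod_{j\colon D_j\subset\N}(1+\epsilon_j)e^{\mu(D_j)}
\le\exp\Big[1+\sum_{j\ge1}\big(\gamma\Gamma([0,2^j))-\beta\log2^j\big)^+\Big].
\]
The last expression does not depend on $\Pi$. By Lemma~\ref{rare}, the $j$-th term of the sum is non-zero with probability at most $2^{j(1-\beta/\gamma)}$. Since $\beta>\gamma$, a.s.\ only finitely many terms are non-zero.
\end{proof}

\section{Quenched LDP}\label{S4}

Section~\ref{S4.1} proves the lower bound and Sections~\ref{S4.2}--\ref{S4.3} the upper bound. Section~\ref{S4.4} identifies the rate function, and Section~\ref{S4.5} collects the results.

\subsection{Lower bound}\label{S4.1}

Let $Q=\int Q'\,\pi_Q(\dd Q')$ be the ergodic decomposition of a law with $m_Q<\infty$. Then
\begin{equation}\label{dec}
m_Q\Psi_Q=\int m_{Q'}\Psi_{Q'}\,\pi_Q(\dd Q'),\qquad H_\rho(Q)=\int H_\rho(Q')\,\pi_Q(\dd Q').
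\end{equation}
The second identity holds because the ergodic component is a.s.\ a function of $Y_{(-\infty,0]}$, and hence of $(X,\tau_{(-\infty,0]})$. So the conditional law in \eqref{Hrho} for $Q$ also serves for $\pi_Q$-a.a.\ $Q'$.

\begin{lemma}\label{com}
Let $Q$ be ergodic, with $m_Q<\infty$ and $H_\rho(Q)<\infty$. There is a set $\mathcal X_Q\subset E^\Z$ with $\Psi_Q(\mathcal X_Q)>0$ such that, for all $X\in\mathcal X_Q$, all open $\cO\ni Q$ and all $m>m_Q$,
\[
\liminf_{n\to\infty}n^{-1}\log\P_X(R_n\in\cO,\ T_n\le mn)\ge-H_\rho(Q).
\]
\end{lemma}

\begin{proof}
Consider the law of $(\tau_1,\dots,\tau_n)$ under $Q(\cdot\mid X,\tau_{(-\infty,0]})$, and let $Z_n$ be its density with respect to $\rho^{\otimes n}$. By the chain rule and stationarity, $\log Z_n=\sum_{i<n}\log Z_1\circ\widetilde\theta^i$. Hence, $Q$-a.s.,
\[
n^{-1}\log Z_n\to H_\rho(Q),\qquad R_n\to Q,\qquad T_n/n\to m_Q.
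\]
The same limits hold under almost every conditional law. A change of measure gives the claim for $Q$-a.a.\ $X$. Finally, $\Psi_Q\ge m_Q^{-1}Q\circ\kappa^{-1}$.
\end{proof}

\begin{proposition}\label{lower}
For $\nu$-a.a.\ $X$ and all open $\cO$,
\[
\liminf_{n\to\infty}n^{-1}\log\P_X(R_n\in\cO)\ge-\inf_{\cO\cap\cR_\nu}H_\rho=-\inf_\cO\Ique.
\]
\end{proposition}

\begin{proof}
The topology has a countable base, so it suffices to treat a fixed $\cO$ and a fixed $Q\in\cO\cap\cR_\nu$ with $H_\rho(Q)<\infty$. Let $\eta>0$. Since $\nu$ is ergodic, \eqref{dec} shows that $\pi_Q(\cR_\nu)=1$. Sampling from $\pi_Q$ and using the law of large numbers, we find ergodic $Q_1,\dots,Q_p\in\cR_\nu$ with
\[
p^{-1}\sum_jQ_j\in\cO,\qquad p^{-1}\sum_jH_\rho(Q_j)\le H_\rho(Q)+\eta.
\]
Take small neighbourhoods $\cO_j\ni Q_j$ and an integer $D>\max_jm_{Q_j}$. By Lemma~\ref{com} there are a $k_0$ and sets $\mathcal X_j$ of positive $\nu$-measure on which
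\[
\P_X(R_k\in\cO_j,\ T_k\le Dk)\ge e^{-k(H_\rho(Q_j)+\eta)},\qquad k\ge k_0.
\]

Put $k=\lfloor n/p-\sqrt n\rfloor$. By the ergodic theorem, a.s.\ for large $n$ there are sites $a_j\in[3jDk,(3j+1)Dk]$ with $\theta^{a_j}X\in\mathcal X_j$. For $j=1,\dots,p$ in turn, require the renewal process to hit $a_j$ within $\sqrt n$ steps, and then to produce $k$ words of total length at most $Dk$ with empirical process in $\cO_j$.

Each distance $m$ to be bridged lies in $[Dk,4Dk]$, so each bridge has probability at least $G_1(m)-e^{-\sqrt n}\ge n^{-\alpha-1}$. By the strong Markov property, the whole event has probability at least $e^{-n(H_\rho(Q)+2\eta)-o(n)}$. All but $O(\sqrt n)$ of the first $n$ words belong to the $p$ groups. So if the $\cO_j$ are small enough, then the event implies $R_n\in\cO$ for large $n$.
\end{proof}

Let $\bar I(Q)$ be the supremum of all $L$ for which $Q$ has a deterministic neighbourhood $\cO$ with $\limsup_nn^{-1}\log\P_X(R_n\in\cO)\le-L$ a.s. Proposition~\ref{lower} gives
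\begin{equation}\label{Ibar}
\bar I\le\Ique.
\end{equation}

\subsection{Upper bound for $\alpha>1$}\label{S4.2}

\begin{proposition}\label{upper}
If $\alpha>1$ and $\Phi$ is subcritical, then $\bar I(Q)\ge Q(\Phi)$ for all $Q\in\Pinv(\tE^\Z)$.
\end{proposition}

\begin{proof}
For $0<\delta<\alpha-1$, the probability that $R_n$ lies in the open set $\{Q'\colon\E_{Q'}[\log\tau_1]>L\}$ is at most $(e^{-\delta L}\E[\tau_1^\delta])^n$. Hence $\bar I(Q)=\infty$ when $\E_Q[\log\tau_1]=\infty$. We may therefore assume that $\E_Q[\log\tau_1]<\infty$, which implies $k^{-1}\log(T_k-T_{-k})\to0$ $Q$-a.s.

Fix $t\in(0,1)$ and $\alpha_+\in(\alpha,\alpha/t)$, and put $\gamma=t\alpha_+<\alpha$. Let $\eta>0$. The constants below do not depend on $\eta$. Choose $k\ge1/\eta$ so large that $M=\lfloor e^{\eta k}\rfloor\ge m_0$ and that $Q$ belongs to the open set
\[
\cO=\{Q'\colon Q'(T_k-T_{-k}\ge M)<\eta,\ Q'(\Phi)>Q(\Phi)-\eta\}.
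\]

Call the block $((i-1)M,iM]$, $i\in\N$, \emph{dense} when it contains at least $k$ of the points $T_1,\dots,T_n$. There are at most $n/k$ dense blocks. For a dense block $i$, let $\omega_i$ be the cutting between the first and the last of these points in the block. Call a word \emph{outer} when it belongs to no $\omega_i$.

If $k<j\le n-k$ and $T_{j+k}-T_{j-k}<M$, then $T_j$ lies in a dense block. So on $\{R_n\in\cO\}$ there are at most $\eta n+2k+n/k\le3\eta n$ outer words, for large $n$. On this event,
\begin{equation}\label{split}
\prod_{j=1}^n\rho(\tau_j)\le e^{-n(tQ(\Phi)-C\eta)}\prod_{i\text{ dense}}w_{t\Phi}(\omega_i)\prod_{j\text{ outer}}e^{-1}\rho(\tau_j).
\end{equation}

We sum \eqref{split} over all configurations with given dense blocks $i_1<\dots<i_l$, and put $i_0=0$. By Lemmas~\ref{sub}(b) and \ref{tame}(c), the sequence $v_i=F_M(\theta^{(i-1)M}X)-\log M$ is tame. H\"older's inequality and $W_0\le1$ give $W_{t\Phi}\le W_\Phi^t$. Hence, by \eqref{Wup}, the sum over $\omega_i$ and its two endpoints is at most $CM^{2+\gamma}e^{\gamma v_i}$.

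The outer words between the blocks $i_{q-1}$ and $i_q$ cover a distance at least $i_q-i_{q-1}$. By Lemma~\ref{green} they contribute at most $CK(i_q-i_{q-1})$, whatever the endpoints are. The outer words after the last dense block contribute at most $\sum_{j\ge0}e^{-j}\le2$. Summing over the dense blocks, we arrive at
\[
\P_X(R_n\in\cO)\le2\,e^{-n(tQ(\Phi)-C\eta)}\big(CM^{2+\gamma}/c_*\big)^{n/k}\,\Sigma(v).
\]
Here $k^{-1}\log(CM^{2+\gamma}/c_*)\le C\eta$, and $\Sigma(v)<\infty$ a.s.\ by Proposition~\ref{core}. Thus $\bar I(Q)\ge tQ(\Phi)-C\eta$. Let $\eta\downarrow0$ and then $t\uparrow1$.
\end{proof}

\subsection{Upper bound for $\alpha=1$}\label{S4.3}

For $\alpha=1$, words of superexponential length can no longer be neglected. We show that they average over the letters, which yields an annealed bound.

Let $\Phi$ be subcritical. Put $\psi(m)=-\log\P(\tau_1>m)$, and note that $\E[e^{\psi(\tau_1)/2}]<\infty$. For $s>0$ let $L(s)=\max\{m\ge0\colon\psi(m)\le sn\}$. By Karamata's theorem $\psi(2m)-\psi(m)\to0$. Hence, as $n\to\infty$,
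\begin{equation}\label{scales}
\begin{gathered}
\psi(L(s))=sn+o(n),\qquad\psi(2nL(s))=sn+o(n),\\
n^{-1}\log[L(s')/L(s)]\to\infty\quad\text{for }s'>s.
\end{gathered}
\end{equation}
Fix $0<s<s'$. For $0\le k\le n$, define operators on functions $f\ge0$ of $X$ by
\[
\cV_kf(X)=\sum_\omega w_\Phi(\omega)f(\theta^{t_k}X),\qquad\cL f(X)=\sum_{m>L(s')}\rho(m)f(\theta^mX),
\]
where $\omega$ runs through the cuttings $0=t_0<\dots<t_k$ whose $k$ words all have length at most $L(s)$. Put $V_k=\cV_k1\le e^{\|\Phi\|n}$.

\begin{lemma}\label{avg}
For every $D>0$ and all large $n$, uniformly in $k\le n$ and $M\ge L(s')$,
\[
\nu\Big(\frac1M\sum_{x=1}^MV_k(\theta^xX)>e^{3sn}\Big)\le e^{-Dn}.
\]
\end{lemma}

\begin{proof}
For an integer $u\in[2sn,\|\Phi\|n]$, put $h=\lceil Me^{2sn-u}\rceil$. Call a block $(iM,(i+1)M]$ $u$-good when $V_k(\theta^xX)\ge e^u$ for at least $h$ of its sites $x$. If $(0,M]$ is $u$-good for no $u$, then the average in the lemma is at most $Cne^{2sn}\le e^{3sn}$. So it suffices to show that a block is $u$-good with probability less than $e^{-(D+1)n}$.

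Suppose that this fails. Then there is an $X$ that satisfies Lemma~\ref{sub}(a) and for which the $u$-good blocks have a frequency $\pi\ge e^{-(D+1)n}$. Select $h$ such sites in every good block in $\N$, and list them as $x_1<x_2<\cdots$. Then $\lim_ix_i/i=M/(\pi h)\le e^{Cn}$. Let $\sigma$ be the law $\rho$ conditioned on $(L_1,L_2]$, where $L_1=2nL(s)$ and $L_2=L((s+s')/2)$. By \eqref{scales}, for $S\in(L_1,L_2]$,
\begin{equation}\label{sig}
\rho(S)/\sigma(S)=e^{-sn+o(n)},\qquad\delta:=S/h\le e^{-n}.
\end{equation}

Put $\Delta=\Delta_{i,S}=x_{i+S}-x_i\ge S$. Cut $(x_i,x_{i+S}]$ into $k$ words of length at most $L(s)$, followed by one more word. The length of that last word lies in $[\Delta/2,\Delta]$. By Potter's bounds, for any fixed $\eta>0$ these cuttings have total weight at least
\[
w(i,S)=c\,e^u\rho(S)\,(\Delta_{i,S}/S)^{-1-\eta},
\]
where $c$ also absorbs the factor lost in joining them to a further cutting.

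Fix $S$ and average over $i$. Each good block has $h-S$ indices $i$ for which $x_i$ and $x_{i+S}$ both lie in it. Over these indices the mean of $\Delta_{i,S}/S$ is at most $M/(h-S)\le2e^{u-2sn}$. The other indices have frequency $\delta$, and the mean of $\Delta_{i,S}/S$ over all indices is $M/(\pi h)$. By Jensen's inequality,
\[
\limsup_{N\to\infty}\frac1N\sum_{i\le N}\log\frac{\Delta_{i,S}}S\le u-2sn+\log2+\delta\log\frac{e^{Cn}}\delta\le u-2sn+2.
\]
Together with \eqref{sig} this gives, for $\eta$ small and $n$ large,
\begin{equation}\label{gain}
\liminf_{N\to\infty}\frac1N\sum_{i\le N}\sum_S\sigma(S)\log\frac{w(i,S)}{\sigma(S)}\ge sn-\eta\|\Phi\|n-o(n)>0.
\end{equation}

Now run a stationary renewal process with step law $\sigma$ on the indices. Let $i_0<\dots<i_{l-1}$ be its points in $(h,N]$, and let $i_l$ be the next point. Put $y=2x_{N+L_2}=O(N)$. Cut $(0,y]$ by one word up to $x_{i_0}$, then by the above cuttings from each $x_{i_j}$ to $x_{i_{j+1}}$, and then by one word up to $y$. Different index sequences give different cuttings, because every step uses exactly $k+1$ words. The probability of an index sequence is at most $\prod_j\sigma(i_{j+1}-i_j)$. So Jensen's inequality gives
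\[
\log W_\Phi(0,y)\ge\E\Big[\sum_{j<l}\log\frac{w(i_j,i_{j+1}-i_j)}{\sigma(i_{j+1}-i_j)}\Big]-O(\log N).
\]
All indices are renewal points with the same positive probability. By \eqref{gain}, the right-hand side grows linearly in $N$. This contradicts Lemma~\ref{sub}(a).
\end{proof}

\begin{proposition}\label{upper1}
If $\alpha=1$ and $\Phi$ is subcritical, then $\limsup_nn^{-1}\log\E[e^{nR_n(\Phi)}]\le0$. Consequently, $\bar I(Q)\ge Q(\Phi)$ for all $Q\in\Pinv(\tE^\Z)$.
\end{proposition}

\begin{proof}
For $D$ large, the event $\{\sum_{i\le n}\psi(\tau_i)>Dn\}$ has probability at most $e^{-\|\Phi\|n}$ and can be discarded. On its complement, the non-increasing function $l(s)=\#\{i\le n\colon\tau_i>L(s)\}$ satisfies $\int_0^\infty l(s)\,\dd s\le D$.

Let $\epsilon>0$ and $s_j=2^{-j}\epsilon$. Since $\sum_js_jl(s_j)\le2D$, there is a $j\in[2,2+8D/\epsilon]$ with $s_jl(s_j)\le\epsilon/4$, i.e., $l(s_j)\le2^{j-2}$. Divide $[s_j,2s_j]$ into $2^j$ equal parts. On one of these parts, $[s,s']$, the function $l$ is constant. Thus there is a pair $s<s'$, from a finite list that does not depend on $n$, with the following property: no word has its length in $(L(s),L(s')]$, and the number $l$ of longer words satisfies $(l+1)s\le\epsilon$.

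Fix such a pair, fix $l$, and fix the indices of the $l$ long words, for which there are at most $n^l$ choices. The corresponding contribution to $\E[e^{nR_n(\Phi)}]$ is at most $C^{l+1}b_l$, where
\[
b_j=\E_\nu\big[\cV_{k_0}\cL\cV_{k_1}\cdots\cL\cV_{k_j}1\big],\qquad k_0+\dots+k_l=n-l.
\]
Put $M_i=2^iL(s')$. By regular variation,
\[
\cL f\le C\sum_{i\ge1}\rho\big((M_{i-1},M_i]\big)\frac1{M_i}\sum_{x=1}^{M_i}f\circ\theta^x.
\]
So Lemma~\ref{avg} gives $\cL V_k\le Ce^{3sn}+\zeta$ with $\zeta\ge0$ and $\E_\nu\zeta\le Ce^{-\|\Phi\|n}$. It also gives $b_0\le e^{3sn}+1$. By stationarity, $\cV_k$ and $\cL$ have norms at most $e^{\|\Phi\|k}$ and $1$ on $L^1(\nu)$. Hence $b_j\le Ce^{3sn}b_{j-1}+C$, and so $b_l\le C^{l+1}e^{3\epsilon n}$.

Since $l$ is bounded in $n$ and $\epsilon$ is arbitrary, the first claim follows. The second follows from the Markov inequality and the Borel--Cantelli lemma.
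\end{proof}

\subsection{Identification of the rate function}\label{S4.4}

In this section $\alpha\in[1,\infty)$.

\begin{proposition}\label{ident}
If $m_Q<\infty$, then $\Ique(Q)\le H_\rho(Q)+\alpha m_QJ(\Psi_Q\mid\nu)\le\bar I(Q)$.
\end{proposition}

\begin{proof}
\emph{First inequality.} We may assume that $H_\rho(Q)<\infty$. Let $\Phi$ be subcritical and $\alpha_+>\alpha$. By Lemmas~\ref{sub}(b) and \ref{tame}(c), the function $(F_M-\log M)/M$ is tame. So Lemma~\ref{dual} gives
\[
\alpha_+J(\Psi_Q\mid\nu)\ge\liminf_{M\to\infty}M^{-1}\Psi_Q(\log\oW_M).
\]
By Lemma~\ref{dual} again, it remains to show that
\begin{equation}\label{easy}
\liminf_{M\to\infty}M^{-1}m_Q\Psi_Q(\log\oW_M)\ge Q(\Phi)-H_\rho(Q).
\end{equation}
Since $\log\oW_M\ge0$, Fatou's lemma and \eqref{dec} reduce this to ergodic $Q$. Then $\Psi_Q$ is ergodic, so for $\Psi_Q$-a.a.\ $X$ there is an $a\ge m_0$ with $\theta^aX\in\mathcal X_Q$. For $m>m_Q$ and $n=\lfloor(M-a)/m\rfloor$, Lemma~\ref{com} gives
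\[
M\oW_M\ge\sum_{a<b\le M}W_\Phi(a,b)\ge e^{n(Q(\Phi)-H_\rho(Q))-o(n)}.
\]
Let $m\downarrow m_Q$ and use Fatou's lemma once more to get \eqref{easy}.

\medskip\noindent
\emph{Second inequality.} Let $g$ be a bounded continuous function of finitely many coordinates of $(X,\tau_{(-\infty,0]},\tau_1)$ such that $\sum_m\rho(m)e^{g(\cdot,\cdot,m)}\equiv1$. We have $H_\rho(Q)\le\sup_gQ(g)$. Indeed, apply the variational formula for relative entropy \cite[Lemma 6.2.13]{DZ} to \eqref{Hjoint}, and note that by Jensen's inequality it does not hurt to normalize a trial function in its last variable.

Put $\tau_i=1$ for $i\le0$, which does not affect $R_n$. Let $\P^g_X$ be the law under which $\tau_{i+1}=m$ with conditional probability $\rho(m)e^{g(\theta^{T_i}X,\tau_{(-\infty,i]},m)}$. On the first $n$ lengths, its density with respect to $\P_X$ is $e^{nR_n(g)+O(1)}$.

Let $f$ be tame, $\gamma\in(0,\alpha)$, $\eta>0$ and $M\in\N$. Put $F=S_Mf$ and $N_u=|\cT\cap[u,u+M)|$. Call the window $[u,u+M)$ \emph{dense} when $N_u\ge\sqrt M$. We share the reward $F$ of each dense window among its cut points, by means of the test function
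\[
\Xi(Y)=\frac1M\sum_{u=1-M}^0\ind_{\{N_u\ge\sqrt M\}}\frac{F(\theta^uX)}{N_u}.
\]
Shift-invariance of $\widehat Q$ gives $Q(\Xi)=(m_Q/M)\,\E_{\widehat Q}[\ind_{\{N_0\ge\sqrt M\}}F]$. Since $\cT$ has positive density $\widehat Q$-a.s., we obtain
\begin{equation}\label{Xi}
\lim_{M\to\infty}Q(\Xi)=m_Q\Psi_Q(f).
\end{equation}

Moreover, $nR_n(\Xi)=M^{-1}\sum_uF(\theta^uX)+O(1)$, where the sum runs over the dense windows contained in $[1,T_n)$. Sort these windows by $u$ modulo $M$. We find an $s\in[1,M]$ and a set $A=\{i_1<\dots<i_l\}\subset\N$ with $l\le n/\sqrt M$, such that the windows starting at $u_i=s+(i-1)M$, $i\in A$, are all visited within $n$ steps, and
\[
\sum_{i\in A}F(\theta^{u_i}X)\ge nR_n(\Xi)-O(1).
\]
For fixed $s$ and $A$, apply Lemma~\ref{green} with $\lambda=\eta$ at time $0$ and at the successive entrance times into these windows. This shows that the $\P^g_X$-probability of visiting them all within $n$ steps is at most $e^{\eta n}\prod_{q=1}^lCMK(i_q-i_{q-1})$. Here $i_0=0$, and $C$ depends on $g,\gamma,\eta$ but not on $M$.

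By Lemma~\ref{tame}(b,c), the sequences $v^s_i=F(\theta^{u_i}X)-\log M$ are tame. For the neighbourhood $\cO=\{Q'\colon Q'(g)>Q(g)-\eta,\ Q'(\Xi)>Q(\Xi)-\eta\}$ we therefore get
\[
\P_X(R_n\in\cO)\le e^{-n[Q(g)+\gamma Q(\Xi)-(2+\gamma)\eta]+O(1)}\big(CM^{1+\gamma}/c_*\big)^{n/\sqrt M}\sum_{s=1}^M\Sigma(v^s).
\]
By Proposition~\ref{core},
\[
\bar I(Q)\ge Q(g)+\gamma Q(\Xi)-(2+\gamma)\eta-M^{-1/2}\log(CM^{1+\gamma}/c_*).
\]
Let $M\to\infty$, using \eqref{Xi}, then $\eta\downarrow0$, and then $\gamma\uparrow\alpha$. Finally take the supremum over $g$ and $f$, using Lemma~\ref{dual}.
\end{proof}

\subsection{Proof of the LDPs}\label{S4.5}

\begin{proof}[Proof of Theorems~\ref{T1}, \ref{T2} and \ref{T4}]
Lemma~\ref{dual} and Propositions~\ref{upper} and \ref{upper1} give $\bar I\ge\Ique$. The neighbourhoods in the definition of $\bar I$ can be taken from a countable base. So, off a single null set, the upper bound holds for all compact sets. With Proposition~\ref{lower} this is the weak quenched LDP. Convexity follows from Lemma~\ref{dual}.

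Formula \eqref{new} follows from Proposition~\ref{ident} and \eqref{Ibar}. The last claim of Theorem~\ref{T2} follows from \eqref{Idef}, because $\Ique$ is lower semi-continuous and is at most $H_\rho$ on $\cR_\nu$.

For $\alpha=1$, Proposition~\ref{upper1} and Lemma~\ref{dual} also give the annealed upper bound for compact sets. The annealed lower bound follows from the quenched one.

Now let $E$ be compact. Choose $\chi_0\colon\N\to[0,\infty)$ with $\chi_0(m)\to\infty$ and $\E[e^{\chi_0(\tau_1)}]<\infty$. The set $\{Q\colon\E_Q[\chi_0(\tau_1)]\le L\}$ is compact, and for every $X$ the probability that $R_n$ lies outside it is at most $C^ne^{-Ln}$. This exponential tightness yields the full LDPs and the compactness of the level sets \cite[Lemma 1.2.18]{DZ}.
\end{proof}

\section{Access cost and specific relative entropy}\label{S5}

Successive conditioning and Jensen's inequality show that (UD) holds as soon as
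\begin{equation}\label{UD2}
\nu\big(A\mid X_{(-\infty,-g_M]}\big)\le e^{c_M}\nu(A)\quad\text{a.s., for all }A\in\sigma(X_{(0,M]}),
\end{equation}
with $g_M,c_M=o(M)$. Conditions of this type are familiar in large deviation theory; see Cuneo, Jak\v si\'c, Pillet and Shirikyan~\cite{CJPS}. For instance, \eqref{UD2} holds for $\psi$-mixing sequences and for functions of irreducible finite Markov chains. It also holds, with $g_M=0$ and $c_M=O(\log M)$, for stationary renewal sequences with a polynomial gap law, as one sees by conditioning on the first renewal in $(0,M]$.

\begin{proof}[Proof of Theorem~\ref{T3}]
(a) Let $f$ be tame and depend on $X_{[-r,r]}$. Since $S_Mf\le\Gamma([0,M))$ and $S_Mf\le M\|f\|$, Lemma~\ref{rare} gives $\E_\nu[e^{S_Mf}]\le1+M^2\|f\|$. By the entropy inequality,
\[
M\Psi(f)\le h(\Psi_{M+2r}\mid\nu_{M+2r})+\log(1+M^2\|f\|).
\]
Now use Lemma~\ref{dual}.

\medskip\noindent
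(b) Fix $t\in(0,1)$, and put $\zeta=\sum_{m\ge1}m^{-1/t}$ and $M'=M+g_M$. Let $F$ be a bounded continuous function of $X_{(0,M]}$ with $\E_\nu[e^F]=1$, and put $F'=t^2(F-c_M)-t\log(2\zeta)$. Bound the maximum in the definition of $\Gamma^{M'}$ for $F'$ by a sum, and apply \eqref{UD} with $u=e^F$. This gives
\[
\E_\nu\exp\big[t^{-1}\Gamma^{M'}([0,n))\big]\le\sum_{\emptyset\ne A\subset[0,n)}(2\zeta)^{-|A|}e^{-\ell(A)/t}\le n.
\]
By the Borel--Cantelli lemma, $F'$ is $M'$-tame. Apply Lemmas~\ref{tame}(c) and \ref{dual}, and take the supremum over $F$, to get
\[
M'J(\Psi\mid\nu)\ge t^2\big[h(\Psi_M\mid\nu_M)-c_M\big]-\log(2\zeta M').
\]
Let $M\to\infty$ and then $t\uparrow1$, and combine the result with (a).

\medskip\noindent
(c) We may assume that every letter has positive probability, since both formulas are infinite when $Q$ charges any other letter. By telescoping, $\log\nu(X_{(0,M]})$ differs from $\sum_{k<M}\log\nu(X_{k+1}\mid X_{(-\infty,k]})$ by at most $\sum_{k<M}\phi(k)=o(M)$. So \eqref{UD2} holds, and $J(\cdot\mid\nu)=H(\cdot\mid\nu)$ by (b). The same estimate gives, as in \cite[Lemma 4.4]{dHP},
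\begin{equation}\label{diff}
H(Q\mid\P)-m_QH(\Psi_Q\mid\nu)=-H(Q)+m_QH(\Psi_Q)-\E_Q[\log\rho(\tau_1)],
\end{equation}
where $H(\cdot)$ is specific entropy.

Put $\iota_k=\ind_{\{k\in\cT\}}$, and write $\mathrm{Ent}$ for conditional Shannon entropy. Abramov's formula for induced maps and Pinsker's formula (see \cite{D}) state that
\[
H(Q)=m_QH(\widehat Q),\qquad H(\widehat Q)=H(\Psi_Q)+\mathrm{Ent}_{\widehat Q}(\iota_1\mid X,\iota_{(-\infty,0]}).
\]
Under $Q$, reveal $\iota_1,\iota_2,\dots$ one at a time up to the first $1$. The chain rule gives
\[
\mathrm{Ent}_Q(\tau_1\mid X,\tau_{(-\infty,0]})=m_Q\,\mathrm{Ent}_{\widehat Q}(\iota_1\mid X,\iota_{(-\infty,0]}).
\]
Hence the right-hand side of \eqref{diff} is $H_\rho(Q)$, and \eqref{new} equals \eqref{old}.

\medskip\noindent
(d) The letters are $X_k=(S_k-S_{k-1},\xi(S_k))$, with $S$ a simple random walk and $\xi$ an independent i.i.d.\ fair $\{0,1\}$-valued scenery. This sequence is stationary and ergodic. Let $\Psi$ be the point mass at the constant sequence with letter $(e_1,1)$. Then $h(\Psi_M\mid\nu_M)=M\log(4d)$. A tame function of the i.i.d.\ steps is also tame for $X$, so (b) gives $J(\Psi\mid\nu)\ge\log(2d)$.

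For the converse, let $f$ be tame and put $n=k(k+k^2)$. Consider the event that $\xi=1$ at $e_1,\dots,ke_1$, and that the walk does the following $k$ times in a row: it makes $k$ steps $e_1$, and is back at the origin $k^2$ steps later. By the local limit theorem, this event has probability at least $2^{-k}[c\,k^{-d}(2d)^{-k}]^k$. On it, the choice of $A$ as the union of the $k$ straight pieces gives $\Gamma([0,n))\ge k^2\Psi(f)-O(k\log k)$. By Lemma~\ref{rare}, $\Psi(f)\le\log(2d)$. Hence $J(\Psi\mid\nu)=\log(2d)$.

Finally, let $Q$ be the point mass at the constant sequence of one-letter words $(e_1,1)$. Then \eqref{new} equals $-\log\rho(1)+\alpha\log(2d)$, while \eqref{old} equals $-\log\rho(1)+\alpha\log(4d)$.
\end{proof}

\section{Extension to Polish spaces}\label{S6}

\begin{proof}[Proof of Theorem~\ref{T5}]
Compactness of $E$ was used only for exponential tightness, which we now derive from (UD). Take $t=\frac12$ and $M=1$ in \eqref{UD}, and put $d=1+g_1$. Since the law of $X_1$ is tight, there is a $\chi_1\colon E\to[0,\infty]$ with compact level sets and $\E_\nu[e^{2d\chi_1(X_1)}]<\infty$.

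Split any $n$ distinct sites $a_1,\dots,a_n$ into residue classes modulo $d$. H\"older's inequality, \eqref{UD} and monotone convergence give $\E_\nu\exp\sum_i\chi_1(X_{a_i})\le C^n$. With $\chi_0$ as in Section~\ref{S4.5}, the function
\[
\chi(x_1,\dots,x_m)=\chi_0(m)+\sum_{j=1}^m2^{-j}\chi_1(x_j)
\]
has compact level sets in $\tE$. Condition on $\tau$, use Jensen's inequality in $j$, and take $a_i=T_{i-1}+j$. This gives $\E\exp\sum_{i\le n}\chi(Y_i)\le C^n$. By the Borel--Cantelli lemma, the quenched expectation is a.s.\ at most $(2C)^n$ for large $n$. The sets $\{Q\colon\E_Q[\chi(Y_1)]\le L\}$ are compact, so both annealed and quenched exponential tightness follow.
\end{proof}

\section{Counterexamples}\label{S7}

In this section we prove Theorem~\ref{T6}. In both examples the origin is, at infinitely many scales, well placed to reach long runs of ones, but the renewal process cannot return cheaply to an equally good position.

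\subsection{Construction}

For each level $j\ge1$ we choose integers $N_j,q_j,p_j$, with $q_j$ dividing $p_j$, and a $p_j$-periodic set $\Lambda_j\subset q_j\Z$. We take $N_1=5$ and $N_{j+1}=4^{p_j}$. Let $U_j$ be independent and uniform modulo $p_j$. The \emph{$j$-stretches} are the intervals $(x,x+N_j]$ with $x\in\Lambda_j+U_j$. Put $X_a=1$ when $a$ lies in some stretch, and $X_a=0$ otherwise. Then $X$ is stationary. We show that the LDP fails a.s., so that almost every ergodic component of the law of $X$ can serve as $\nu$. Each word is also given a \emph{cost} $\chi$.

\medskip\noindent
{\bf Case (a).} Take $q_j=p_j=j2^{N_j}$ and $\Lambda_j=p_j\Z$. Let $\rho(m)$ be proportional to $m^{-\alpha}$ on $\{1\}\cup\bigcup_j(2^{N_j-1},2^{N_j}]$, and zero elsewhere. A word of length $m$ has cost $\log(2m)$.

\medskip\noindent
{\bf Case (b).} Take $q_j=2^{N_j^2}$, $d_j=2^{N_j^6}$, $p_j=2jN_jd_j$ and $\Lambda_j=(q_j\Z\cap[0,2N_jd_j))+p_j\Z$. With probability $e^{-N_j}$ a word has \emph{type} $j$. Its length is then uniform on
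\[
\{d_j-N_j+ip_j\colon2^{p_j}\le i<2^{p_j+1}\},
\]
and its cost is $N_j$. With the remaining probability it has type $0$. Its length $m$ then has a law proportional to $m^{-1}e^{-\sqrt{\log m}}$ on $\N$, and its cost is $\sqrt{\log(em)}$. The resulting $\rho$ is positive and satisfies $\rho(m)=m^{-1+o(1)}$.

\medskip
In both cases $\E[e^{\delta\chi}]<\infty$ for some $\delta>0$. Let $Q^*$ be the point mass at the constant sequence of one-letter words $(1)$. We prove that there is a $C$ such that, a.s.,
\begin{align}
\limsup_{n\to\infty}n^{-1}\log\P_X(R_n\in\cO)&\ge-C\quad\text{for all open }\cO\ni Q^*,\label{lucky}\\
\inf_{\cO\ni Q^*}\liminf_{n\to\infty}n^{-1}\log\P_X(R_n\in\cO)&=-\infty.\label{unlucky}
\end{align}
For an LDP with rate function $I$, \eqref{lucky} would force $I(Q^*)\le C$, while \eqref{unlucky} would force $I(Q^*)=\infty$.

\subsection{Proof of \eqref{lucky}}

In case (a), with probability $1/(2j)$ the set $\Lambda_j+U_j$ contains an $x\in(2^{N_j-1},2^{N_j}]$. Use one word of length $x$, followed by $N_j$ one-letter words.

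In case (b), with probability at least $1/(2j)$ there is an $x\in[1,q_j]$ such that $x+id_j\in\Lambda_j+U_j$ for all $0\le i<N_j$. Use one word of length $x$, followed by $N_j$ groups of $N_j$ one-letter words, with a single word of type $j$ between consecutive groups.

In both cases the strategy uses $n_j$ words and has probability at least $e^{-Cn_j}$, and it brings $R_{n_j}$ arbitrarily close to $Q^*$ as $j\to\infty$. The events involving $U_j$ are independent and their probabilities are not summable, so a.s.\ infinitely many occur.

\subsection{Proof of \eqref{unlucky}}

Fix $L\ge1$ and then a large $j_0$. Take $n=N_k^3$ and let $k\to\infty$. Below, $\epsilon(j_0)$ denotes quantities that tend to $0$ as $j_0\to\infty$. Except on an event of probability $C^ne^{-\delta Ln}$, the first $n$ words have total cost at most $Ln$, and we assume this from now on. It implies $T_n\le N_{k+1}^2$ for large $k$. Since $\sum_jN_j^2/q_j<\infty$, a.s.\ for large $k$ no stretch of level above $k$ meets $[0,N_{k+1}^2]$.

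Enlarge every $j$-stretch $(x,x+N_j]$ to $[x-N_j,x+2N_j]$. By induction on $j$, the runs of ones formed by the stretches of levels at most $j$ have length at most $3N_j$. Moreover, such a run that contains a $j$-stretch lies in its enlargement. Let
\[
\cO=\big\{Q\colon Q\big(Y_1=\dots=Y_{N_{j_0}}=(1)\big)>\tfrac12\big\}.
\]
If $R_n\in\cO$, then at least $n/3$ of the points $T_1,\dots,T_n$ lie in enlarged stretches with levels in $[j_0,k]$.

A \emph{$j$-passage} is the sequence of words from the first entrance into one enlarged $j$-stretch up to the first entrance into another one. Its total length is at least $q_j/2$. Let $P_j$ be the number of $j$-passages among the first $n$ words. An enlarged $j$-stretch has at most $4N_j$ sites, so for large $k$,
\begin{equation}\label{many}
R_n\in\cO\quad\Longrightarrow\quad\sum_{j=j_0}^kN_jP_j\ge n/20.
\end{equation}

\medskip\noindent
{\bf Case (a).} We have $P_j\le2\sum_{i\le n}(1\wedge\tau_i/p_j)$. For $m\in(2^{N_l-1},2^{N_l}]$, the quantity $N_j(1\wedge m/p_j)$ is at most $N_j$ for $j<l$, at most $N_l/l$ for $j=l$, and at most $N_j^2/p_j$ for $j>l$. The last bound also holds for $m=1$. Hence, on the support of $\rho$,
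\[
\sum_{j\ge j_0}N_j(1\wedge m/p_j)\le\epsilon(j_0)\log(2m).
\]
So the sum in \eqref{many} is at most $\epsilon(j_0)Ln$, and $R_n\notin\cO$ when $j_0$ is large.

\medskip\noindent
{\bf Case (b).} Words of types $1,\dots,j-1$ have length at most $N_j$, and $j^2N_j\sqrt{q_j}<q_j/2$. So every $j$-passage is of at least one of the following four kinds.

\smallskip\noindent
(1) \emph{It has at least $j^2N_j$ words.} There are at most $n/(j^2N_j)$ such passages.

\smallskip\noindent
(2) \emph{It contains a word of type above $j$.} There are at most $Ln/N_{j+1}$ such passages.

\smallskip\noindent
(3) \emph{It contains a word of type $j$.} Let $\bar\tau_i\in[0,p_j)$ be $\tau_i$ modulo $p_j$, and let $\bar T$ be the walk with these steps. Such a passage advances $\bar T$ by at least $d_j/2$, and it starts while $\bar T$ is in $U_j+[-N_j,2N_jd_j+2N_j]+p_j\Z$. So there are at most $5N_j(3+\bar T_n/p_j)$ such passages.

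For a word of type $j$ we have $N_j^2\bar\tau_i/p_j\le\chi/(2j)$. For any other word we have $N_j^2\bar\tau_i/p_j\le\chi/j^2$ when $j$ is large; for type $0$ this uses $1\wedge m/p_j\le\sqrt{\log(em)/\log(ep_j)}$. Hence this kind contributes at most $\epsilon(j_0)Ln+o(n)$ to the sum in \eqref{many}.

\smallskip\noindent
(4) \emph{It has fewer than $j^2N_j$ words, one of which has type $0$ and length above $\sqrt{q_j}$.} Fix the index of that word, the index of the last word, and the lengths of all the other words. For the passage to end in an enlarged $j$-stretch, the long word must have its length in one of $4N_j$ residue classes modulo $q_j$. The length law of type $0$ is decreasing, so each class has mass at most $2/\sqrt{q_j}$ beyond $\sqrt{q_j}$.

Thus, given the past, a passage is of this kind with probability at most $8j^4N_j^3/\sqrt{q_j}\le q_j^{-1/3}$. By the exponential Markov inequality, the probability of more than $n/(j^2N_j)$ such passages is at most $2^n2^{-nN_j/(3j^2)}$. The sum of these bounds over $j\ge j_0$ is at most $e^{-Ln}$ when $j_0$ is large.

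\smallskip
Outside the exceptional events, the sum in \eqref{many} is therefore at most $\epsilon(j_0)Ln+o(n)$. So again $R_n\notin\cO$ when $j_0$ is large.

\medskip
In both cases $\P_X(R_n\in\cO)\le C^ne^{-\delta Ln}+e^{-Ln}$ for $n=N_k^3$ and all large $k$. Since $L$ is arbitrary, this proves \eqref{unlucky} and Theorem~\ref{T6}.\qed

\end{document}
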